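\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hardy-Rellich asymptotics on lattices]{A short proof of the sharp Hardy-Rellich asymptotics on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C_{m,d}$ denote the optimal constant in the Hardy-Rellich inequality of order $m$ on $\Z^d$. Huang-Ye and Gupta showed, through weighted inequalities on the torus, that
$$\lim_{d\to\infty}\frac{\C_{m,d}}{d^m}=2^m$$
for each integer $m\ge1$. We give an elementary proof which stays on the lattice and involves only finite sums. Taylor's formula shows that large negative powers of $1+\e|n|^2$ form a chain of supersolutions, and Picone's identity turns such a chain into inequalities of all orders.
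\end{abstract}

\maketitle

\section{Introduction}

About a century ago, Hardy \cite{H} found the inequality
$$\sum_{n=1}^\infty |u_n-u_{n-1}|^2\ge\frac14\sum_{n=1}^\infty\frac{u_n^2}{n^2}$$
for finitely supported real sequences with $u_0=0$. The half-line is by now well understood. Keller-Pinchover-Pogorzelski \cite{KPP} replaced $\frac1{4n^2}$ by a larger, optimal weight. For higher orders, Huang-Ye \cite{HY1} found the best constants and \v Stampach-Waclawek \cite{SW} found optimal weights.

\medskip
We are concerned with the lattice $\Z^d$. Write $C_c(\Z^d)$ for the finitely supported real functions, $e_1,\dots,e_d$ for the standard basis, and $y\sim n$ when $y$ is one of the $2d$ points $n\pm e_j$. Set
$$\nabla u(n)=\big(u(n)-u(n-e_j)\big)_{1\le j\le d},\qquad \Delta u(n)=\sum_{y\sim n}\big[u(n)-u(y)\big],$$
and $\D^{2k}=\Delta^k$, $\D^{2k+1}=\nabla\Delta^k$. Then $\C_{m,d}$ is defined as the largest constant such that
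\begin{align}\label{HR}
\sum_{n\in\Z^d}|\D^mu(n)|^2\ge \C_{m,d}\sum_{n\ne0}\frac{u(n)^2}{|n|^{2m}},\quad\forall\;u\in C_c(\Z^d),\ u(0)=0.
\end{align}

Gupta \cite{G1} discovered that $\C_{m,d}$ has order $d^m$ for large $d$, whereas the corresponding constant in $\R^d$ has order $d^{2m}$. The leading coefficient was identified independently by Huang-Ye \cite[Theorem 1.1]{HY2} and Gupta \cite{G2}.

\begin{thm}\label{main}
For every integer $m\ge1$,
$$\lim_{d\to\infty}\frac{\C_{m,d}}{d^m}=2^m.$$
\end{thm}

Both proofs pass by Fourier series to weighted inequalities for functions of mean zero on the torus. There, Huang-Ye use Hardy and Rellich identities, Hoeffding's inequality and the logarithmic Sobolev inequality. Gupta uses a ground state representation, a weighted Bochner identity, and a recursion which absorbs the error terms by the Poincar\'e inequality. Lizama \cite{L2} has since computed two further terms of the expansion of $\C_{m,d}$, by torus estimates and a Feshbach-Schur reduction.

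\medskip
Our purpose is to prove Theorem \ref{main} directly on $\Z^d$. We first replace $|n|^2$ by
$$\rho(n)=1+\e|n|^2,$$
where $\e>0$ is small. This costs almost nothing, because $\rho(n)\le(1+\e)|n|^2$ at every lattice point $n\ne0$. In return, the origin needs no separate treatment, and even the condition $u(0)=0$ can be dropped.

\begin{thm}\label{reg}
Let $m\ge1$ be an integer and $0<\e\le\frac14$. There is $K>0$, depending only on $m$ and $\e$, such that for all $d\ge K$,
\begin{align}\label{regineq}
\sum_{n\in\Z^d}|\D^mu(n)|^2\ge\Big(\frac{2d}{1+\e}-K\Big)^m\sum_{n\in\Z^d}\frac{u(n)^2}{\rho(n)^m},\quad\forall\;u\in C_c(\Z^d).
\end{align}
\end{thm}

Behind \eqref{regineq} lies a single pointwise estimate.

\begin{prop}\label{key}
Let $0<\e\le\frac14$, $s\ge1$ and $K_s=s(s+1)2^{s+2}$. In every dimension $d$,
\begin{align}\label{super}
\Delta(\rho^{-s})\ge\Big(2d\,\frac{s\e}{1+s\e}-K_s\Big)\rho^{-s-1}\quad\text{on }\Z^d.
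\end{align}
\end{prop}

The argument rests on two observations.
\begin{itemize}
\item A step from $n$ to $n\pm e_j$ changes $|n|^2$ by $1\pm2n_j$. The increment $1$ is shared by all $2d$ neighbors and gives the main term in \eqref{super}. The increments $\pm2n_j$ cancel to first order, and at second order they enter only through $\sum_jn_j^2=|n|^2$. This is why the error $K_s$ does not depend on $d$.
\item The right side of \eqref{super} is again a power of $\rho$, so the estimate can be repeated. Any $m$ consecutive estimates of this kind imply an inequality of order $m$, with no loss in the constant; see Lemma \ref{chain}.
\end{itemize}

The method aims at the limit in Theorem \ref{main}. We do not recover the finer information on $\C_{m,d}$ in \cite{G2,L2}, and we neither use nor reprove the torus inequalities of \cite{HY2}.

\medskip
In Section 2 we show how supersolutions yield inequalities of any order. Proposition \ref{key} is proved in Section 3, and the two theorems are deduced in Section 4.

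\section{Preliminaries}

Put $\ip uw=\sum_n u(n)w(n)$ whenever one of the two functions has finite support. In that case, summation by parts gives
$$\ip u{\Delta w}=\sum_n\nabla u(n)\cdot\nabla w(n)=\ip{\Delta u}w.$$
In particular, for both parities of $m$,
\begin{align}\label{form}
\sum_{n\in\Z^d}|\D^mu(n)|^2=\ip u{\Delta^mu},\quad\forall\;u\in C_c(\Z^d).
\end{align}

\begin{lem}\label{chain}
Let $m\ge0$ and $\lambda>0$. Suppose that $f_0,\dots,f_m:\Z^d\to(0,\infty)$ satisfy $\Delta f_k\ge\lambda f_{k+1}$ for $0\le k<m$. Then
$$\ip u{\Delta^mu}\ge\lambda^m\sum_{\Z^d}\frac{f_m}{f_0}\,u^2,\quad\forall\;u\in C_c(\Z^d).$$
\end{lem}

\begin{rem}
This is a form of the classical supersolution method. For $m=1$ it follows from the ground state representation, see \cite{FS,KPP}. For $m=2$ it is a discrete analogue of a consequence of Dunninger's Picone identity for the bilaplacian, see \cite[(1.1)]{J}. Lowering the order two at a time by superharmonic weights is an idea used in the continuum by Davies-Hinz \cite{DH}. Related inequalities on graphs appear in \cite{KPP2} and \cite[Section 2]{HY1}, and weights of the form $\Delta^mf/f$ on the half-line appear in \cite{SW}.
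\end{rem}

\noindent{\bf Proof.}
Replacing $f_k$ by $\lambda^kf_k$, we may assume $\lambda=1$. We argue by induction on $m$, the case $m=0$ being trivial. Let $m\ge1$ and write $u=f_0v$, so that $v\in C_c(\Z^d)$. Expanding the contribution of each neighbor $y$ gives Picone's identity
$$\Big[2v\Delta(f_0v)-v^2\Delta f_0-\Delta(f_0v^2)\Big](n)=\sum_{y\sim n}f_0(y)\big[v(n)-v(y)\big]^2.$$
The right side is nonnegative and $\Delta f_0\ge f_1$, so $\Delta(f_0v^2)\le2v\Delta u-f_1v^2$. Since $f_m\le\Delta f_{m-1}$ and $f_{m-1}>0$, we obtain
\begin{align}\label{step}
\begin{split}
S:=\sum_{\Z^d}\frac{f_m}{f_0}\,u^2&\le\ip{f_0v^2}{\Delta f_{m-1}}\\
&=\ip{\Delta(f_0v^2)}{f_{m-1}}\le\ip{2v\Delta u-f_1v^2}{f_{m-1}}.
\end{split}
\end{align}

If $m=1$, the last expression equals $2\ip u{\Delta u}-S$, hence $S\le\ip u{\Delta u}$.

If $m\ge2$, insert the elementary bound $2v\Delta u-f_1v^2\le(\Delta u)^2/f_1$ in \eqref{step}. Then apply the case $m-2$ to the function $\Delta u$ and the chain $f_1,\dots,f_{m-1}$. This yields
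$$S\le\sum_{\Z^d}\frac{f_{m-1}}{f_1}\,(\Delta u)^2\le\ip{\Delta u}{\Delta^{m-2}\Delta u}=\ip u{\Delta^mu},$$
which closes the induction. \qed

\section{Key estimate}

We now prove Proposition \ref{key}. For $m=1$ in low dimensions, shifted radial powers served as supersolutions in Lizama \cite{L1}, and the pairing of opposite neighbors used below also appears in Alpay \cite{A}.

\medskip
On $[-\frac12,\frac12]$, the second derivative of $t\mapsto(1+t)^{-s}$ is at most $K_s$. By Taylor's formula,
\begin{align}\label{taylor}
(1+t)^{-s}+(1-t)^{-s}\le2+K_st^2,\quad\forall\;|t|\le\tfrac12.
\end{align}
Fix $n\in\Z^d$ and let $r=\rho(n)\ge1$. Then
$$\rho(n\pm e_j)=(r+\e)(1\pm t_j)\quad\text{with}\quad t_j=\frac{2\e n_j}{r+\e}.$$
As $\e|n|^2=r-1$ and $4\e\le1$, we have
$$\sum_{j=1}^dt_j^2=\frac{4\e(r-1)}{(r+\e)^2}\le\frac{r-1}{r^2}\le\min\Big(\frac14,\frac1r\Big).$$
So \eqref{taylor} applies to each $t_j$, and summing over $j$ gives
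\begin{align}\label{neighbors}
\sum_{y\sim n}\rho(y)^{-s}\le(r+\e)^{-s}\Big(2d+\frac{K_s}r\Big)\le2d\,(r+\e)^{-s}+K_sr^{-s-1}.
\end{align}
Next, Bernoulli's inequality $(1+\e/r)^s\ge1+s\e/r$ and the bound $r\ge1$ imply
\begin{align}\label{drift}
r^{-s}-(r+\e)^{-s}\ge r^{-s}\,\frac{s\e}{r+s\e}\ge\frac{s\e}{1+s\e}\,r^{-s-1}.
\end{align}
By \eqref{neighbors} and \eqref{drift},
$$\Delta(\rho^{-s})(n)=2d\,r^{-s}-\sum_{y\sim n}\rho(y)^{-s}\ge\Big(2d\,\frac{s\e}{1+s\e}-K_s\Big)r^{-s-1},$$
which is \eqref{super}. \qed

\section{Sharp asymptotics of the Hardy-Rellich constants}

\subsection{Proof of Theorem \ref{reg}}
Take
$$s=\e^{-2},\qquad K=K_{s+m},\qquad\lambda=\frac{2d}{1+\e}-K,\qquad f_k=\rho^{-s-k}\quad(0\le k\le m).$$
Note that $\lambda>0$ for $d\ge K$. For $0\le k<m$ we have $K_{s+k}\le K$ and
$$\frac{(s+k)\e}{1+(s+k)\e}\ge\frac{s\e}{1+s\e}=\frac1{1+\e},$$
so Proposition \ref{key} gives $\Delta f_k\ge\lambda f_{k+1}$. Since $f_m/f_0=\rho^{-m}$, inequality \eqref{regineq} follows from Lemma \ref{chain} and \eqref{form}. \qed

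\subsection{Proof of Theorem \ref{main}}
Fix $0<\e\le\frac14$. Because $\rho(n)\le(1+\e)|n|^2$ for $n\ne0$, Theorem \ref{reg} shows that
$$\C_{m,d}\ge\frac1{(1+\e)^m}\Big(\frac{2d}{1+\e}-K\Big)^m,\quad\forall\;d\ge K.$$
The constant $K$ is independent of $d$. Letting first $d\to\infty$ and then $\e\to0$, we get
$$\liminf_{d\to\infty}\frac{\C_{m,d}}{d^m}\ge2^m.$$

For the opposite bound, we follow \cite{G2,HY2} in testing \eqref{HR} with a function supported in $\{|n|=1\}$. Let $\delta$ be the indicator function of the point $e_1$. Write $\Delta=2d(I-P)$, where $Pu(n)$ is the mean of $u$ over the neighbors of $n$. We have $0\le P\delta\le\frac1{2d}$, and averaging preserves these bounds, so $0\le P^k\delta\le\frac1{2d}$ for all $k\ge1$. By \eqref{HR} and \eqref{form},
$$\C_{m,d}\le\ip\delta{\Delta^m\delta}=(2d)^m\sum_{k=0}^m(-1)^k\binom mkP^k\delta(e_1)\le(2d)^m\Big(1+\frac{2^m}{2d}\Big).$$
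Hence $\limsup_{d\to\infty}\C_{m,d}/d^m\le2^m$, and the theorem is proved. \qed

\end{document}
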